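\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Breakdown of product rigidity: a short proof]
{Breakdown of product rigidity for low Sobolev exponents: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The aim of this note is to give a short, self-contained proof of a theorem of
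Kleiner, M\"uller, Sz\'ekelyhidi and Xie \cite{KMSX24}: a map with gradient in
weak $L^2$ need not respect the product structure of $\R^n\times\R^n$, even if
its differential does so almost everywhere and has determinant one. We obtain
the map by repeating one operation, which changes a single entry of the
gradient, and we control the whole iteration by one explicit function on the
space of matrices.

\subsection{Setting and main result}

Let $n\ge1$ and $m=2n$. A map from a subset of $\R^n\times\R^n$ to
$\R^n\times\R^n$ is called \emph{split} if it has one of the forms
$(x,y)\mapsto(f_1(x),f_2(y))$ or $(x,y)\mapsto(f_2(y),f_1(x))$. The split
matrices form the union $L=L_1\cup L_2$ of two linear subspaces of
$\R^{m\times m}$, the block diagonal and the block anti-diagonal matrices. Put
$\Sigma=\{X\in\R^{m\times m}:\det X=1\}$ and $l_A(x)=Ax$.

For $n\ge2$, a $W^{1,2}$ map on a product of connected open sets is split as
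soon as its differential is split and invertible almost everywhere
\cite{KMSX26}. The following theorem shows that the exponent $2$ cannot be
lowered.

\begin{theorem}[{\cite[Theorem 1.2]{KMSX24}}]\label{t:main}
For every nonempty bounded open set $\Omega\subset\R^m$ and all
$A\in\R^{m\times m}$, $\alpha\in[0,1)$ and $\delta>0$ there is a map
$u\in W^{1,1}(\Omega;\R^m)\cap C^\alpha(\overline\Omega;\R^m)$ such that
\begin{itemize}
\item $u=l_A$ on $\partial\Omega$ and
$\|u-l_A\|_{C^\alpha(\overline\Omega)}<\delta$;
\item $\nabla u\in L\cap\Sigma$ almost everywhere in $\Omega$;
\item with a constant $M\ge1$ depending only on $n$,
\[
|\{x\in\Omega:|\nabla u(x)|>t\}|\le M(1+|A|^2)\,t^{-2}\,|\Omega|
\qquad\text{for all }t>0.
\]
\end{itemize}
The map $u$ belongs to $W^{1,p}$ for all $p<2$, and it is not split when
$A\notin L$.
\end{theorem}

In \cite{KMSX24} the set $\Omega$ is also taken to be connected, with boundary
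of measure zero. These assumptions will play no role.

\subsection{Strategy of the proof}

The proof in \cite{KMSX24} is built on the staircase laminates of Faraco
\cite{Far03}. It lowers the rank of the gradient one unit at a time, using a
singular value decomposition and a staircase laminate for each rank (see
\cite{LM16,FMO18} for earlier maps of low rank). It then passes from rank one
to $L$, and reaches $L\cap\Sigma$ by a further staircase. Three general
theorems turn these laminates into approximate solutions, compose the resulting
weak-type estimates, and remove the error sets. This framework has since been
extended in \cite{BKMSV26}. We replace it by the following notion, in which
$\|X\|=\max_{i,j}|X_{ij}|$.

\begin{definition}\label{d:lyapunov}
Let $K\subset\R^{m\times m}$ and $1<p<\infty$. A locally bounded function
$\Phi:\R^{m\times m}\to[0,\infty)$ is a \emph{Lyapunov function for $K$ with
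exponent $p$} if for every $X\notin K$ there is a matrix $H$ of rank one such
that $X^\pm=X\pm H$ satisfy
\begin{subequations}
\begin{align}
\tfrac12\Phi(X^+)+\tfrac12\Phi(X^-)&\le\Phi(X)-1,\label{e:drift}\\
\|X^\pm\|&\le\max\{\|X\|,\Phi(X)^{1/p}\}.\label{e:growth}
\end{align}
\end{subequations}
\end{definition}

Theorem~\ref{t:main} follows from two facts.
\begin{enumerate}
\item[(A)] A Lyapunov function yields exact solutions of $\nabla u\in K$ with
gradient in weak $L^p$ (Theorem~\ref{t:criterion}). Wherever the gradient
equals some $X\notin K$, we replace it by an oscillation between $X^+$ and
$X^-$, and repeat. The term $-1$ in \eqref{e:drift} pays for the cut-off errors
and forces the process to stop almost everywhere.
\item[(B)] The set $L\cap\Sigma$ has a Lyapunov function with exponent $2$ and
quadratic growth (Proposition~\ref{p:lyapunov}). Here $X^\pm$ arise by
replacing one entry $x$ of $X$ by $z$ or by $2x-z$, where $|z|\le1$.
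\end{enumerate}
The point of (B) is that \emph{an entry strictly larger in modulus than all the
others never has to be moved}. The norm can therefore grow only when two
entries are large together. This is the source of the exponent $2$, and it
suggests taking for $\Phi$ essentially the sum of the products of the moduli of
two distinct entries.

Several ingredients are borrowed. Sending an entry to zero or to its double,
moving small entries away from zero, and correcting the determinant through one
entry are all done for diagonal matrices in
\cite[Sections 3.3 and 5.4]{KMSX24}. Lemma~\ref{l:sawtooth} is the usual
truncated saw-tooth construction; compare \cite{CFM05} and
\cite[Lemma 2.1]{KMSX24}. Modifying a piecewise affine map only where it fails
to solve the inclusion is also standard, see for instance \cite{MS01}. For the
relation between laminates, martingales and Burkholder's special functions see
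\cite{BSV13,Cas25}. Condition \eqref{e:drift} is Foster's drift condition for
Markov chains \cite{Fos53}, and the weak-type bound comes from the maximal
inequality of Ville and Doob for nonnegative supermartingales. What is added
here is the rule in (B), the function $\Phi$, and their use through (A). We
prove everything that we use.

Section~\ref{s:lipschitz} contains the saw-tooth lemma, Section~\ref{s:sobolev}
proves (A), and Section~\ref{s:proof} proves (B) and Theorem~\ref{t:main}. The
Appendix, which is not needed for Theorem~\ref{t:main}, derives the result of
\cite{KMSX24} on approximately split maps from another choice of $\Phi$.

\section{The Lipschitz building block}\label{s:lipschitz}

We use the following conventions.
\begin{itemize}
\item \textbf{Norms.} $|X|$ is the Euclidean norm of a matrix, so that
$\|X\|\le|X|\le m\|X\|$. For maps,
$\|v\|_{C^\alpha}=\sup|v|+\sup_{x\ne y}|v(x)-v(y)|/|x-y|^\alpha$.
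\item \textbf{Cells.} A \emph{cell} is a nonempty bounded intersection of
finitely many open half-spaces of $\R^m$.
\item \textbf{Partitions.} A \emph{partition} of an open set is a finite or
countable family of disjoint cells which lie in the set and cover it up to a
null set. Every open set has a partition into dyadic cubes.
\end{itemize}

\begin{lemma}\label{l:sawtooth}
Let $U$ be a cell, $H\in\R^{m\times m}$ a matrix of rank one,
$\Psi:\R^{m\times m}\to\R$ any function, $\alpha\in[0,1)$ and $\eps>0$. Then
there is an $|H|$-Lipschitz map $\varphi:\R^m\to\R^m$, vanishing outside $U$
and affine on each cell of a finite partition of $U$, such that
\begin{enumerate}
\item[(a)] $\|\varphi\|_{C^\alpha(\R^m)}\le\eps$;
\item[(b)] on each of these cells, $\nabla\varphi=\pm H$ or
$|\nabla\varphi|\le\eps$;
\item[(c)] $\displaystyle\frac1{|U|}\int_U\Psi(\nabla\varphi)\,dx
\le\tfrac12\Psi(H)+\tfrac12\Psi(-H)+\eps$.
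\end{enumerate}
\end{lemma}

\begin{proof}
Write $H=a\otimes\xi$ with $|\xi|=1$, and let $\eta=\min\{1,\eps/|a|\}$. For
$\sigma>0$ put
\[
\varphi(x)=a\,\min\bigl\{\dist(x\cdot\xi,\sigma\Z),\
\eta\dist(x,\R^m\setminus U)\bigr\}.
\]
This map vanishes outside $U$. It satisfies $|\varphi|\le|a|\sigma$ and
\[
|\varphi(x)-\varphi(y)|\le|a|\min\{|x-y|,\sigma\}
\le|a|\sigma^{1-\alpha}|x-y|^\alpha .
\]
Since $|a|=|H|$, we get the Lipschitz bound, and also (a) for small $\sigma$.

On $U$ the function $\dist(\cdot,\R^m\setminus U)$ is the minimum of finitely
many affine functions $\ell_i$ with $|\nabla\ell_i|=1$. Hence finitely many
hyperplanes cut $U$ into cells on which $\varphi$ is affine, with gradient
$\pm H$ or $\eta\,a\otimes\nabla\ell_i$. This gives (b).

This finite list of gradients does not depend on $\sigma$. At points of $U$
whose distance from $\partial U$ exceeds $\sigma/\eta$, the minimum in the
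definition of $\varphi$ is the first term. So, as $\sigma\to0$, the measure of
each of the sets $\{\nabla\varphi=H\}$ and $\{\nabla\varphi=-H\}$ tends to
$|U|/2$. Thus (c) holds for small $\sigma$.
\end{proof}

\section{Sobolev solutions of differential inclusions}\label{s:sobolev}

In this section we iterate Lemma~\ref{l:sawtooth} and prove (A).

\begin{theorem}[Exact solutions]\label{t:criterion}
Let $\Phi$ be a Lyapunov function for $K$ with exponent $p$. Let $\Omega$, $A$,
$\alpha$, $\delta$ be as in Theorem~\ref{t:main}, and put
$R=\max\{1+\|A\|,\Phi(A)^{1/p}\}$. Then there is
$u\in W^{1,1}(\Omega;\R^m)\cap C^\alpha(\overline\Omega;\R^m)$ with $u=l_A$ on
$\partial\Omega$, $\|u-l_A\|_{C^\alpha(\overline\Omega)}<\delta$,
$\nabla u\in K$ almost everywhere, and
\begin{gather}
|\{x\in\Omega:\|\nabla u(x)\|>t\}|\le(2R/t)^p\,|\Omega|
\qquad\text{for all }t>0,\label{e:weak}\\
\int_\Omega\nabla u\,dx=A\,|\Omega|,\qquad
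\int_\Omega\Phi(\nabla u)\,dx\le\Phi(A)\,|\Omega|.\label{e:means}
\end{gather}
\end{theorem}

\begin{proof}
We may assume $\delta\le1$. Let $\eps_k=2^{-k-3}\delta$ for $k\ge0$.

\smallskip
\noindent\textbf{Step 1. The iteration.}
We define Lipschitz maps $u_k:\R^m\to\R^m$ and successively finer partitions
$\cP_k$ of $\Omega$ such that $u_k$ is affine on each cell of $\cP_k$. Let
$u_0=l_A$ and let $\cP_0$ be any partition. Given $u_k$, consider a cell
$U\in\cP_k$ and let $X$ be the value of $\nabla u_k$ on $U$. If $X\in K$, keep
the cell and put $\varphi_U=0$. If $X\notin K$, take $H$ from
Definition~\ref{d:lyapunov} and apply Lemma~\ref{l:sawtooth} with
$\Psi=\Phi(X+\cdot)$ and $\eps=\eps_k$. This gives a map $\varphi_U$ and a
partition of $U$, whose cells replace $U$ in $\cP_{k+1}$. Set
\[
u_{k+1}=u_k+\sum_{U\in\cP_k}\varphi_U .
\]
At each point at most one summand is nonzero. The Lipschitz constant and the
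$C^\alpha$ norm of the sum are therefore at most twice the suprema of those of
the summands. The matrices $H$ used in this step form a bounded set, by
\eqref{e:growth} and the local boundedness of $\Phi$. Hence $u_{k+1}$ is
Lipschitz, and $\|u_{k+1}-u_k\|_{C^\alpha}\le2\eps_k$. It follows that $u_k$
converges uniformly to a map $u$ with $u=l_A$ outside $\Omega$ and
$\|u-l_A\|_{C^\alpha(\R^m)}\le\delta/2$.

\smallskip
\noindent\textbf{Step 2. The iteration stops almost everywhere.}
Let $f_k=\Phi(\nabla u_k)$, which is constant on each cell of $\cP_k$, and let
$B_k$ be the union of the cells of $\cP_k$ on which $\nabla u_k\notin K$. By
Lemma~\ref{l:sawtooth}(c), \eqref{e:drift} and $\eps_k\le\frac12$,
\begin{equation}\label{e:super}
\int_Uf_{k+1}\,dx\le\int_Uf_k\,dx-\tfrac12|U\cap B_k|
\qquad\text{for every }U\in\cP_k .
\end{equation}
Summing over $U$ and $k$ gives $\sum_k|B_k|\le2\Phi(A)|\Omega|$, so
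$|B_k|\to0$. A cell with gradient in $K$ is never modified again. Thus almost
every point of $\Omega$ lies in a cell on which $u_k=u$ for all large $k$ and
$\nabla u\in K$.

\smallskip
\noindent\textbf{Step 3. The weak $L^p$ bound.}
Fix $\lambda>0$. Let $G_0=\Omega$ and $G_{k+1}=G_k\cap\{f_k\le\lambda\}$. Up to
a null set, $G_{k+1}$ is a union of cells of $\cP_k$, so \eqref{e:super} gives
\[
\int_{G_{k+1}}f_{k+1}\,dx\le\int_{G_{k+1}}f_k\,dx
\le\int_{G_k}f_k\,dx-\lambda\,|G_k\setminus G_{k+1}| .
\]
Summing over $k$, we obtain the maximal inequality
\begin{equation}\label{e:maximal}
|\{x\in\Omega:\sup\nolimits_kf_k(x)>\lambda\}|\le\Phi(A)\,|\Omega|/\lambda .
\end{equation}
By Lemma~\ref{l:sawtooth}(b) and \eqref{e:growth}, we have
$\|\nabla u_{k+1}\|\le\max\{\|\nabla u_k\|,f_k^{1/p}\}+\eps_k$ almost
everywhere in $\Omega$. Since $\sum_k\eps_k\le1$, induction on $k$ yields
\[
g:=\sup\nolimits_k\|\nabla u_k\|
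\le1+\max\bigl\{\|A\|,\ \sup\nolimits_kf_k^{1/p}\bigr\}.
\]
If $t\ge2R$, then $g>t$ forces $\sup_kf_k>(t/2)^p$, and \eqref{e:maximal} gives
\[
|\{x\in\Omega:g(x)>t\}|\le(2R/t)^p\,|\Omega| .
\]
For $t<2R$ this bound is trivial. By Step~2 it implies \eqref{e:weak}. As
$p>1$, it also shows that $g\in L^1(\Omega)$. By Step~2 and dominated
convergence, $u\in W^{1,1}(\Omega)$ and $u_k\to u$ in $W^{1,1}(\Omega)$.

Finally, $\int_\Omega\nabla u_k\,dx=A|\Omega|$ because
$\int_U\nabla\varphi_U\,dx=0$, and $\int_\Omega f_k\,dx\le\Phi(A)|\Omega|$ by
\eqref{e:super}. Letting $k\to\infty$, with Step~2 and Fatou's lemma for the
second integral, we get \eqref{e:means}.
\end{proof}

\section{Proof of the main result}\label{s:proof}

From now on $K=L\cap\Sigma$.

\subsection{Reduction to a statement about matrices}

\begin{proposition}\label{p:lyapunov}
The set $K$ has a Lyapunov function $\Phi$ with exponent $2$ such that
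$\Phi(X)\le2m^4(\|X\|+6m^2)^2$ for all $X$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Apply Theorem~\ref{t:criterion} to this $\Phi$. We have $R\le C(n)(1+|A|)$ and
$|\nabla u|\le m\|\nabla u\|$, so \eqref{e:weak} gives the required weak $L^2$
bound. In particular $u\in W^{1,p}$ for $p<2$. If $u$ is split, then $\nabla u$
lies almost everywhere in one fixed subspace $L_i$, and so does its mean value,
which is $A$ by \eqref{e:means}.
\end{proof}

\subsection{Moving one entry}

We write $X_q$ for the entry of $X$ at the \emph{position}
$q\in\{1,\dots,m\}^2$. A \emph{pattern} is the set of the $m$ positions of the
ones in a split permutation matrix. Let $\cM$ be the set of matrices which
vanish outside some pattern, so that $\cM\subset L$. Every position belongs to
a pattern: put a suitable $n\times n$ permutation matrix in its block, and the
identity in the diagonally opposite block. Hence \emph{a matrix outside $\cM$
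has at least two nonzero entries}.

We approach $K$ by deleting entries until we are in $\cM$, then filling a
pattern with entries of modulus at least one, and then correcting the
determinant. Progress is recorded by the counter
\[
c(X)=\begin{cases}
0&\text{if }X\in K,\\
m+1-\#\{q:|X_q|\ge1\}&\text{if }X\in\cM\setminus K,\\
m+\#\{q:X_q\ne0\}&\text{if }X\notin\cM\cup K.
\end{cases}
\]
In the second line $1\le c\le m+1$, and in the third $m+2\le c\le m+m^2$.

\begin{lemma}\label{l:move}
For every $X\notin K$ there are a position $q$ and a number $z\in[-1,1]$ with
the following properties.
\begin{enumerate}
\item[(a)] $|X_q|\le|X_{q'}|$ for some position $q'\ne q$.
\item[(b)] Let $X^+$ and $X^-$ be obtained from $X$ by replacing $X_q$ with $z$
and with $2X_q-z$, respectively. Then $c(X^+)\le c(X)-1$ and $c(X^-)\le c(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Case 1: $X\notin\cM$.} Choose two nonzero entries with
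$|X_q|\le|X_{q'}|$, and let $z=0$. Then $X^+$ has one nonzero entry fewer than
$X$, and $X^-$ has the same number as $X$. This gives (b), because
$c\le m+1<c(X)$ on $\cM\cup K$.

\smallskip
\noindent\textbf{Case 2: $X$ vanishes outside a pattern $P$.} Choose $q\in P$
with $|X_q|$ minimal. Then (a) holds because $m\ge2$, and $X^\pm\in\cM$ for any
choice of $z$.

If $|X_q|<1$, let $z=1$. The number of entries of modulus at least one goes up
in $X^+$ and does not go down in $X^-$, which gives (b).

If $|X_q|\ge1$, then $|\det X|=\prod_{r\in P}|X_r|\ge|X_q|$, so $z=X_q/\det X$
lies in $[-1,1]$. We have $\det X^+=1$, hence $c(X^+)=0$. Moreover
$|2X_q-z|\ge1$, hence $c(X^-)\le1=c(X)$.
\end{proof}

\subsection{The Lyapunov function: Proof of Proposition~\ref{p:lyapunov}}

Define
\[
y_r(X)=|X_r|+4c(X),\qquad\Phi(X)=4\sum_{\{r,r'\}}y_r(X)\,y_{r'}(X),
\]
where the sum runs over unordered pairs of distinct positions. Since
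$4c\le4(m+m^2)\le6m^2$, we have $0\le y_r(X)\le\|X\|+6m^2$. This gives the
stated bound on $\Phi$.

Let $X\notin K$, so that $y_r(X)\ge4$ for all $r$, and take $q$, $q'$, $z$ and
$X^\pm$ from Lemma~\ref{l:move}. Then $X^\pm=X\pm H$, where $H$ vanishes
outside the position $q$. Since $c(X^+)\ne c(X)$, we have $H\ne0$, so $H$ has
rank one. From Lemma~\ref{l:move}(b) and $|z|+|2X_q-z|\le2|X_q|+2$ we get
\begin{equation}\label{e:y}
\tfrac12y_q(X^+)+\tfrac12y_q(X^-)\le y_q(X)-1,\qquad
y_r(X^\pm)\le y_r(X)\quad\text{for }r\ne q.
\end{equation}

Write $\Phi(X)=S\,y_q(X)+T$, where $S=4\sum_{r\ne q}y_r(X)\ge1$ and $T$ is the
contribution of the pairs not containing $q$. The second inequality in
\eqref{e:y} gives $\Phi(X^\pm)\le S\,y_q(X^\pm)+T$, and then the first gives
\[
\tfrac12\Phi(X^+)+\tfrac12\Phi(X^-)\le\Phi(X)-S\le\Phi(X)-1 .
\]
This is \eqref{e:drift}. By \eqref{e:y} and Lemma~\ref{l:move}(a), the only
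entry which changes satisfies
\[
|X_q^\pm|\le y_q(X^\pm)\le2y_q(X)\le2\sqrt{y_q(X)\,y_{q'}(X)}\le\Phi(X)^{1/2}.
\]
This is \eqref{e:growth}. The proofs of Proposition~\ref{p:lyapunov} and
Theorem~\ref{t:main} are complete.\qed

\appendix

\section{Approximately split maps}

If $A$ has rank one and a small error set is allowed, the exponent $2$ improves
to $m=2n$.

\begin{theorem}[{\cite[Theorem 1.4]{KMSX24}}]
Let $A\notin L$ have rank one, and let $\Omega$ and $\alpha$ be as in
Theorem~\ref{t:main}. There are maps
$u^{(j)}\in W^{1,1}(\Omega;\R^m)\cap C^\alpha(\overline\Omega;\R^m)$, $j\ge1$,
equal to $l_A$ on $\partial\Omega$, such that
\begin{enumerate}
\item[(a)] $|\{|\nabla u^{(j)}|>t\}|\le M(1+|A|^m)\,t^{-m}|\Omega|$ for all
$t>0$, where $M=M(n)$;
\item[(b)] $\int_{\{\nabla u^{(j)}\notin L\cap\Sigma\}}
(1+|\nabla u^{(j)}|^s)\,dx\to0$ for every $s\in[1,\infty)$;
\item[(c)] $u^{(j)}\to l_A$ in $C^\alpha(\overline\Omega)$, and weakly in
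$W^{1,p}(\Omega)$ for $1\le p<m$;
\item[(d)] $\|\dist(\nabla u^{(j)},L_i)\|_{L^1(\Omega)}
\ge\dist(A,L_i)\,|\Omega|>0$ for $i=1,2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\cR$ be the set of matrices of rank one outside $\cM$, and let $\cZ$ be
the complement of $\cM\cup\cR$. Let $N(X)$ be the number of nonzero entries of
$X$, and put $\Theta(X)=4^{mN(X)}(\|X\|+6m^2)^m$. Define
\[
\Phi_j(X)=\begin{cases}
\prod_{r\in P}\bigl(2y_r(X)\bigr)&\text{if $X$ vanishes outside the pattern $P$},\\
\Theta(X)&\text{if }X\in\cR,\\
j\,e^{|X|}&\text{if }X\in\cZ.
\end{cases}
\]
The first line does not depend on the choice of $P$, and $\Phi_j\le\Theta$ on
all matrices of rank one. We claim that $\Phi_j$ is a Lyapunov function for
$K\cup\cZ$ with exponent $m$.

If $X\in\cM\setminus K$, take $P$, $q$ and $X^\pm$ from Case~2 in the proof of
Lemma~\ref{l:move}. Then \eqref{e:y} gives \eqref{e:drift} as before. The
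minimality of $|X_q|$ in $P$ gives $|X_q^\pm|\le2y_q(X)\le\Phi_j(X)^{1/m}$,
which is \eqref{e:growth}.

If $X=a\otimes b\in\cR$, then $a$ or $b$ has two nonzero coordinates. Suppose
it is $a$; the other case is symmetric. Write $a=a^++a^-$, where $a^\pm$ are
nonzero and have disjoint supports, and let $X^\pm=2a^\pm\otimes b$. Then
$X^\pm$ and $H=(a^+-a^-)\otimes b$ have rank one, $N(X^\pm)\le N(X)-1$, and
$\|X^\pm\|\le2\|X\|\le\Theta(X)^{1/m}$. Hence
\[
\Phi_j(X^\pm)\le\Theta(X^\pm)\le2^{-m}\Theta(X)\le\Phi_j(X)-1,
\]
and the claim is proved.

Let $u^{(j)}$ be given by Theorem~\ref{t:criterion} for $\Phi_j$ and
$\delta=1/j$. Since $A\in\cR$, we have
$\Phi_j(A)=\Theta(A)\le C(n)(1+|A|^m)$, so \eqref{e:weak} gives (a). Part (c)
follows from (a) and the choice of $\delta$. Almost everywhere on
$\{\nabla u^{(j)}\notin K\}$ the gradient lies in $\cZ$, so by \eqref{e:means}
the integral of $e^{|\nabla u^{(j)}|}$ over this set is at most
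$\Theta(A)|\Omega|/j$. This gives (b). Part (d) follows from \eqref{e:means}
and Jensen's inequality.
\end{proof}

\end{document}
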